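\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\BH}{\mathbf H}
\newcommand{\BR}{\mathbf R}
\newcommand{\E}{\mathcal E}
\newcommand{\B}{\mathcal B}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\U}{\mathcal U}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\gr}{graph}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Generic uniqueness in every codimension]{Generic uniqueness for the asymptotic Plateau problem in every dimension and codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

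\begin{abstract}
We prove that a generic closed oriented submanifold of the sphere at infinity bounds exactly one area minimizing current in $\BH^n$. This holds in every dimension and codimension, and in each $C^r$ topology, $0\le r\le\infty$. The $C^1$ boundaries with more than one solution lie in countably many Lipschitz hypersurfaces of the space of embeddings. This bound is optimal: every isotopy class contains paths along which nonuniqueness cannot be perturbed away. For hypersurfaces in $\BH^n$ with $n\le7$, uniqueness holds on a $C^r$-open dense set if and only if $r\ge1$.
\end{abstract}

\maketitle

\section{Introduction}

Given a closed oriented $(m-1)$-dimensional submanifold $\Gamma$ of the sphere at infinity of $\BH^n$, the asymptotic Plateau problem is to find an area minimizing $m$-dimensional current which spans $\Gamma$. Anderson \cite{A} found one for all $2\le m\le n-1$. The behavior of solutions near infinity was described by Hardt and Lin \cite{HL} for hypersurfaces, and by Lin \cite{Li} and Jiang and Xie \cite{JX1}, \cite{JX2} in higher codimension.

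Less is known about the number of solutions. There is only one if $\Gamma$ bounds a star shaped domain \cite{HL}. Coskunuzer \cite{Co2} proved that the connected codimension-$1$ boundaries with a unique solution are dense for the Hausdorff metric, and that they are $C^0$-generic when $n=3$; he also indicated a genericity statement for larger $n$. He showed that uniqueness can fail when $n=3$, and asked about $n>3$. In $\BH^3$ there are also results for least area planes \cite{Co1}, \cite{Co2} and for minimal surfaces which need not minimize \cite{AM}, \cite{HLS}. The method of \cite{Co2} rests on the fact that minimizing hypersurfaces with disjoint connected boundaries are disjoint, hence ordered. No such order exists in higher codimension, and we know of no earlier generic uniqueness result for the asymptotic problem there.

In this paper we treat all codimensions, and we determine the size of the exceptional set. Fix $2\le m\le n-1$ and a closed oriented smooth $(m-1)$-manifold $N$, not necessarily connected. Let $\E^r$ be the space of $C^r$ embeddings of $N$ at infinity; for $r<1$ we take those which are $C^r$ limits of smooth embeddings. Precise definitions are in Section 2. The main results are these.

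\medskip
\noindent\textbf{Theorem \ref{walls}.} The embeddings in $\E^1$ which bound more than one solution are contained in countably many Lipschitz hypersurfaces.

\medskip
\noindent\textbf{Theorem \ref{generic}.} For every $0\le r\le\infty$, the embeddings which bound exactly one solution are generic in $\E^r$, i.e. their complement is of first category.
\medskip

In particular, a typical one-parameter family of boundaries has only countably many exceptional members (Corollary \ref{families}). This was proved in \cite{Co2} for foliations by hypersurfaces. In the dimensions where minimizing hypersurfaces are smooth, we obtain more.

\medskip
\noindent\textbf{Theorem \ref{open}.} If $m=n-1\le 6$ and $1\le r\le\infty$, then uniqueness holds on an open dense subset of $\E^r$.
\medskip

The method is as follows. Two solutions with the same boundary have infinite area, but they approach each other so fast that the difference of their areas is finite. Differentiating such a relative area with respect to the boundary, we attach to each solution $T$ a linear functional $\ell_T$ on the variations of the boundary. Since $T$ minimizes, $\ell_T$ is an almost monotone multivalued function of the boundary, and so it is single valued off countably many Lipschitz hypersurfaces. It remains to see that $\ell_T$ determines $T$. If $\ell_{T_1}=\ell_{T_2}$, a blow-up argument shows that $T_1$ and $T_2$ agree to infinite order at infinity, and a Carleman estimate shows that they coincide. Only the ends of the solutions are analyzed, so interior singularities do no harm. We use no asymptotic expansion, so $C^1$ boundaries are allowed.

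Several of these ideas have a history. Combining the derivative of area with unique continuation from the boundary is due to Morgan \cite{Mo} for the compact Plateau problem; see also \cite{Wh}, \cite{CMMS}. Deruelle and Schulze \cite{DS} carried this out with a relative entropy for smooth self-expanding hypersurfaces. Renormalized and relative areas in hyperbolic space are studied, for more regular boundaries, in \cite{AM}, \cite{MK}, \cite{Y}. Our Carleman estimate is a version of Mazzeo's \cite{Ma}, and the covering argument is that of Zaj\'\i\v cek \cite{Z} for monotone operators.

Our last theorem shows that the results above are sharp.

\medskip
\noindent\textbf{Theorem \ref{nonunique}.} Let $0\le r<1$. Every $C^r$ neighborhood of a smooth embedding contains a smooth path of smooth embeddings with the following property: each continuous path in $\E^1$ which is uniformly close enough to it contains an embedding bounding more than one solution.
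\medskip

Thus the exceptional set has codimension exactly one, and it is dense in $\E^r$ when $r<1$. The case $m=n-1$ answers the question of \cite{Co2} mentioned above.

Section 2 collects definitions and compactness results. In Section 3 we study the ends of solutions and prove unique continuation at infinity. Section 4 contains the uniqueness theorems, and Section 5 the nonuniqueness theorem. We close with some remarks in Section 6.

\section{Preliminaries}

We use the model $\BH^n=\{(x,y):x\in\BR^{n-1},\ y>0\}$ with metric $g=y^{-2}(dx^2+dy^2)$. Every boundary misses some point of the sphere at infinity, so we may work with boundaries in $\BR^{n-1}$. The mass measure $\|T\|$ is always hyperbolic, and $D$ denotes Euclidean derivatives. A \emph{vertical plane} is a set $P=L\times(0,\infty)$, where $L\subset\BR^{n-1}$ is an affine $(m-1)$-plane. We write $\pi$ for the Euclidean orthogonal projection onto $P$.

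\begin{defn}
Let $f:N\to\BR^{n-1}$ be a topological embedding with image $\Gamma$. A \emph{solution} for $f$ is a locally integral $m$-current $T$ in $\BH^n$ with $\partial T=0$ such that:
\begin{enumerate}
\item[(i)] $T$ is area minimizing, i.e. adding a compactly supported integral cycle never decreases its mass;
\item[(ii)] all limit points of $\spt T$ on the sphere at infinity lie in $\Gamma$;
\item[(iii)] for each open set $U\supset\Gamma$ and almost every small $t$, the projection of $\partial(T\res\{y>t\})$ to $\BR^{n-1}$ represents $f_*[N]$ in $H_{m-1}(U;\mathbf Z)$.
\end{enumerate}
We write $\B$ for the set of embeddings with more than one solution.
\end{defn}

Condition (iii) says that $T$ spans $\Gamma$ once. For a connected hypersurface $\Gamma$, it says that $T$ separates the two sides of $\Gamma$ with multiplicity one. No growth condition on the mass is imposed.

\begin{defn}
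For $1\le r\le\infty$, $\E^r$ is the space of $C^r$ embeddings $N\to\BR^{n-1}$, where noninteger $r$ refers to H\"older spaces. For $0\le r<1$, $\E^r$ is the set of injective maps in the $C^r$ closure of $\E^\infty$. Each $\E^r$ carries the $C^r$ topology.
\end{defn}

Each $\E^r$ is a $G_\delta$ subset of a complete metric space, hence a Baire space. For $N=S^1$ and $n=3$, $\E^0$ consists of all Jordan curves.

\begin{defn}
Let $V=C^1(N,\BR^{n-1})$, with norm $\|\cdot\|$. A \emph{Lipschitz hypersurface} with direction $X\in C^\infty(N,\BR^{n-1})$ is the zero set of a Lipschitz function $\psi:V\to\BR$ such that $\psi(f+tX)=\psi(f)+t$ for all $f\in V$ and $t\in\BR$.
\end{defn}

We quote the following facts from geometric measure theory.

\begin{lem}\label{gmt}
\begin{enumerate}
\item[(a)] \cite{Si} A sequence of area minimizing cycles with locally bounded masses has a subsequence converging to an area minimizing cycle. The mass measures and the supports converge locally.
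\item[(b)] \cite{All} This convergence is smooth near each point where the limit is a smooth submanifold with multiplicity one.
\item[(c)] \cite{Alm}, \cite{Si} An area minimizing $m$-cycle in $\BH^n$ is a real analytic submanifold with locally constant multiplicity, outside a closed set of Hausdorff dimension at most $m-2$. This set is empty if $m=n-1\le6$.
\item[(d)] \cite[4.1.20]{Fe} A locally flat $k$-chain whose support has zero $k$-dimensional Hausdorff measure vanishes.
\end{enumerate}
\end{lem}

Next is the familiar convex hull property.

\begin{lem}\label{hull}
A varifold which is stationary in an open half-space of $\BH^n$, and whose support is relatively compact in $\BH^n$, vanishes in that half-space. Hence a solution $T$ lies below every hemisphere enclosing $\Gamma$, and
\begin{equation}\label{ch}
|x-z|^2+y^2\ge\dist(z,\Gamma)^2\qquad\text{for }(x,y)\in\spt T,\ z\in\BR^{n-1}.
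\end{equation}
In particular, $\dist(x,\Gamma)\le y$ on $\spt T$.
\end{lem}

\begin{proof}
The hyperbolic sine $\phi$ of the distance to the boundary of the half-space satisfies $\nabla^2\phi=\phi g$. Test stationarity with $\zeta(\phi)\nabla\phi$, where $\zeta\ge0$ is nondecreasing and vanishes near $0$. The tangential divergence is at least $m\phi\,\zeta(\phi)$, which gives the first assertion. For the others, apply it to half-spaces whose closures miss $\Gamma$.
\end{proof}

\begin{lem}\label{link}
Let $T$ be a solution for $f$. Let $B\subset L$ be an open ball, and $B^\perp\subset L^\perp$ a closed ball about $0$. Suppose that $B\times\partial B^\perp\times[0,t]$ misses $\Gamma\cup\spt T$. Then $\pi$ maps $T\res(B\times B^\perp\times(0,t))$ to $Q$ times $B\times(0,t)$. Up to a fixed sign, $Q$ is the intersection number of $f$ with any of the disks $\{z\}\times B^\perp$, $z\in B$.
\end{lem}

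\begin{proof}
The multiplicity $Q$ is constant by the constancy theorem. It is the linking number of a low horizontal slice of $T$ with the sphere $\{z\}\times\partial B^\perp$. By (iii), we may replace the slice by $f$.
\end{proof}

The next lemma is the mass bound of Jiang and Xie \cite{JX2}, which builds on a doubling estimate of Colding and Minicozzi. We include a short proof along the same lines, because we also need the case $Q=0$. For $o\in P$ at height $t$, put
$$Z_s=\{p:\ |\pi p-o|<st,\ |p-\pi p|<t\}.$$

\begin{lem}\label{thin}
There are $\epsilon_0,C>0$, depending only on $n$, with the following property. Let $T$ be area minimizing without boundary in $Z_{1/2}$. Suppose that $|p-\pi p|\le\epsilon_0t$ on $\spt T\cap Z_{1/2}$, and that $\pi_\#(T\res Z_{1/2})$ has multiplicity $Q$. Then $\|T\|(Z_{3/10})\le C|Q|$.
\end{lem}

\begin{proof}
We may take $t=1$. Put $z=\pi p-o$ and $\xi=p-\pi p$. In Euclidean terms, stationarity says that
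$$\int\big(\dv_SW-m\,dy(W)/y\big)\,d\|T\|=0,$$
where $S$ is the tangent plane. Let $\psi=e^{-\Lambda|z|^2}-e^{-4\Lambda/25}$, with $\Lambda$ so large that $\Delta\psi-2m|D\psi|\ge c>0$ for $1/10\le|z|\le1/2$.

Identify $S$ with the orthogonal projection onto it. The operator $I-\pi S\pi$ on the directions of $P$ is nonnegative; let $\theta$ be its trace. Then $\tr_SD^2|\xi|^2=2\theta$ and $|\tr_SD^2\psi-\Delta\psi|\le C\theta$. So for a large constant $K$, the function $u=\psi+K|\xi|^2$ satisfies $\tr_SD^2u-mu_y/y\ge c$ on $Z_{1/2}\setminus Z_{1/10}$. If $\epsilon_0$ is small, then $u<0$ on $\spt T$ near $|z|=1/2$. Take $W=\zeta(u)Du$, where $\zeta$ is nondecreasing, $\zeta=0$ on $(-\infty,0]$, and $\zeta(u)=1$ on $Z_{3/10}$. This gives
$$\|T\|(Z_{3/10})\le C\|T\|(Z_{1/10}).$$

Now choose $s\in(1/5,3/10)$ such that $\partial(T\res Z_s)$ has mass at most $C\|T\|(Z_{3/10})$. Compare $T\res Z_s$ with its projection to $P$, joined to $\partial(T\res Z_s)$ by the straight line homotopy. We get $\|T\|(Z_{1/10})\le C|Q|+C\epsilon_0\|T\|(Z_{3/10})$. For small $\epsilon_0$, the two inequalities prove the lemma.
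\end{proof}

We finish with two lemmas about limits of solutions.

\begin{lem}\label{blow}
Let $f_j\to f$ in $\E^1$, $q_j\to q$ in $N$ and $t_j\downarrow0$, and let $T_j$ be a solution for $f_j$. Then the images of $T_j$ under the isometries $(x,y)\mapsto t_j^{-1}(x-f_j(q_j),y)$ converge smoothly on compact sets, with multiplicity one, to the oriented vertical plane $P$ over $L=df(T_qN)$.
\end{lem}

\begin{proof}
The rescaled boundaries converge to $L$ locally in $C^1$. So any limit point $(x,y)$ of the rescaled supports satisfies \eqref{ch} with $L$ in place of $\Gamma$. Letting $z$ tend to infinity along the normal ray from $L$ through $x$, we find $x\in L$. By Lemmas \ref{link} and \ref{thin}, the projections to $P$ have multiplicity one and the masses are locally bounded. Every limit is a cycle supported in $P$, so it equals $P$. Now use Lemma \ref{gmt}(b).
\end{proof}

\begin{lem}\label{limit}
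Let $f_j\to f$ uniformly, all maps being topological embeddings, and let $T_j$ be a solution for $f_j$. If the masses of the $T_j$ are locally bounded, then a subsequence converges to a solution for $f$. If $f\in\E^1$, then the masses are locally bounded. Moreover, every $f\in\E^1$ has a solution.
\end{lem}

\begin{proof}
The conclusions of Lemma \ref{hull} pass to the limit and give (ii). Given $U$, there is $t_0>0$ such that $\spt T_j\cap\{y\le t_0\}$ lies over a fixed compact subset of $U$ for large $j$. So almost all slices below $t_0$ represent $(f_j)_*[N]=f_*[N]$ in $U$. For almost every $t$, a subsequence of these slices converges in the flat norm to the slice of the limit. This gives (iii).

Let $f\in\E^1$, and fix a small $t$. As in the previous proof, for all large $j$ Lemma \ref{thin} applies to $T_j$ at every point $o\in\Gamma\times\{t\}$, with $L$ tangent to $\Gamma$ and $|Q|=1$. So the masses of $T_j$ in $\{0.9t<y<t\}$ are bounded, and some slice there has bounded mass. Comparison with the cone over this slice bounds the mass in $\{y>t\}$.

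The same arguments apply to compact minimizers with boundary $\Gamma\times\{1/j\}$. Their limit is a solution for $f$, as in Anderson's construction.
\end{proof}

\section{Ends of Solutions}

Fix $f\in\E^1$ and a solution $T_0$ for $f$. For small $\delta$, let $\Sigma=\spt T_0\cap\{y\le\delta\}$. By Lemma \ref{blow}, $\Sigma$ is a smooth manifold with compact boundary. Its second fundamental form $A$ tends to $0$ as $y\to0$, together with all covariant derivatives. The function $b=-\log y$ has Hessian $g-db^2$ on $\BH^n$. Hence on $\Sigma$, as $y\to0$,
\begin{equation}\label{hess}
\nabla^2b=g-db^2+o(1),\qquad \Delta b=m-|\nabla b|^2,\qquad 1\ge|\nabla b|\to1.
\end{equation}
Put $\gamma=m-\frac12$. For $s\le R$, the set $\Sigma\cap\{|x-x_0|\le R,\ s/2\le y\le s\}$ is covered by $C(R/s)^{m-1}$ hyperbolic unit balls, each containing bounded area. Therefore
\begin{equation}\label{area}
\int_{\Sigma\cap\{|x-x_0|\le R,\ y\le s\}}y^\gamma\le CR^{m-1}s^{1/2}.
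\end{equation}
In particular $y^\gamma$ is integrable on $\Sigma$. We will use cutoffs $\chi_t=\chi(y/t)$, equal to $0$ for $y\le t$ and to $1$ for $y\ge2t$. Their hyperbolic derivatives are bounded independently of $t$.

We first convert changes of the boundary into changes of the metric. Call a horizontal vector field $Y:\BH^n\to\BR^{n-1}$ \emph{tame} if $y^{k-1}|D^kY|$ is bounded for each $k\ge1$. A tame field has a Lipschitz extension to $\{y\ge0\}$. Choose a bounded linear operator $E:V\to C^1(\BR^{n-1},\BR^{n-1})$ with $(Eh)\circ f=h$, and let $\tilde h(\cdot,y)$ be the mollification of $Eh$ at scale $y$. Then $|D^k\tilde h|\le C_ky^{1-k}\|h\|$ for $k\ge1$. For small $h$,
$$\Phi_h(x,y)=(x+\tilde h(x,y),y)$$
is a diffeomorphism of $\BH^n$ whose boundary values carry $f$ to $f+h$. The metric $g_h=\Phi_h^*g$ is a quadratic polynomial in $h$. Its coefficients have bounded covariant derivatives of all orders on $\BH^n$.

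For a small section $u$ of the normal bundle of $\Sigma$, let $\gr u$ be the image of $\Sigma$ under $p\mapsto\exp_pu(p)$. Norms of sections are hyperbolic, and uniform over $\Sigma$.

\begin{lem}\label{graph}
For every $\eta>0$ there are $\delta_0,\rho>0$ with the following property. If $\delta\le\delta_0$, $\|h\|<\rho$, and $T$ is a solution for $f+h$, then
$$(\Phi_h^{-1})_\#T=S_T+\gr u_T,\qquad\|u_T\|_{C^3(\Sigma)}\le\eta.$$
Here $S_T$, the restriction to the complement of the graph, has compact support in $\{y\ge\delta/2\}$. Its mass is bounded independently of $h$ and $T$.
\end{lem}

\begin{proof}
Let $h_j\to0$, $q_j\to q$ and $t_j\to0$, and let $T_j$ be a solution for $f+h_j$. Rescale by $t_j^{-1}$, about $f(q_j)$ in the domain of $\Phi_{h_j}$ and about $(f+h_j)(q_j)$ in its range. Then $\Phi_{h_j}$ converges smoothly to the identity. By Lemma \ref{blow}, the rescalings of $T_0$ and of $(\Phi_{h_j}^{-1})_\#T_j$ converge smoothly to the same oriented vertical plane.

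So if $\delta_0$ and $\rho$ are small, then near each point of either support below height $2\delta_0$, the currents $T_0$ and $(\Phi_h^{-1})_\#T$ are single sheets, as close to each other in $C^4$ as we wish. Nearest point projection then defines $u_T$. The current $S_T$ minimizes $g_h$-area, and comparison with the cone over its boundary bounds its mass.
\end{proof}

Let $F_h(u)$ be the $g_h$-area element of $\gr u$ divided by the area element of $\Sigma$. It is a function of $h$, $p$, $u(p)$ and $\nabla u(p)$. For small $h,u,\nabla u$, its derivatives of each order are bounded, uniformly in $p$ and $\delta$. Write $F_h'(u)$ for its derivative in $(u,\nabla u)$. Define the quasilinear operator $\M$ by
$$\int F_h'(u)\phi=-\int\langle\M(h,u),\phi\rangle$$
for all $\phi$ with compact support in the interior. Then $\M$ is a smooth map from a neighborhood of $0$ in $V\times C^{2,1/2}$ to $C^{0,1/2}$, and $\M(h,u_T)=0$. Its derivative in $u$ at $(0,0)$ is the Jacobi operator
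$$J=\Delta-m+\tilde A.$$
Here $\Delta$ is the Laplacian of the normal connection, and $\tilde A$ is a symmetric endomorphism which is quadratic in $A$.

\begin{lem}\label{decay}
There is $\eta_0>0$ such that the following holds for small $\delta$. Let $w$ be a bounded section with
$$\Delta w-mw=a_2\nabla^2w+a_1\nabla w+a_0w,\qquad\|a_i\|_{C^{0,1/2}}\le\eta_0.$$
For $t\le\delta$, put $\mu(t)=\sup_{y\le t}|w|$. Then $|w|\le C(y/t)^\gamma\mu(t)$ on $\{y\le t\}$. The local $C^{2,1/2}$ norms of $w$ obey the same bound on $\{y\le t/e\}$.
\end{lem}

\begin{proof}
By \eqref{hess}, $\Delta y^s=s\big((s+1)|\nabla b|^2-m\big)y^s$. So for $\epsilon>0$, the function $\omega=y^\gamma+\epsilon y^{-1/2}$ satisfies $\Delta\omega\le\frac m2\omega$. We may assume $\mu(t)>0$. The quotient $|w|/\omega$ attains its maximum over $\{y\le t\}$ at some point $p$.

Suppose $y(p)\le t/e$. Then the unit ball about $p$ lies in $\{y\le t\}$, and $|w|\le C|w(p)|$ on it. Schauder estimates and Kato's inequality give $\Delta|w|\ge(m-C\eta_0)|w|$ at $p$. But at the maximum, $\Delta|w|\le|w|\Delta\omega/\omega\le\frac m2|w|$. This is impossible for small $\eta_0$.

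So $y(p)>t/e$, and $|w|\le(e/t)^\gamma\mu(t)\,\omega$. Let $\epsilon\to0$, and apply Schauder estimates again.
\end{proof}

The lemma applies to bounded Jacobi fields. It also applies to the difference of two solutions of $\M(h,\cdot)=0$, provided that $h$ is small and both are small in $C^{2,1/2}$.

The next lemma provides the reference ends against which we will measure area.

\begin{lem}\label{ref}
For small $\delta$ there is a smooth map $h\mapsto v_h\in C^{2,1/2}(\Sigma)$, defined near $0\in V$, with $v_0=0$, $\M(h,v_h)=0$, and $v_h=0$ on $\partial\Sigma$.
\end{lem}

\begin{proof}
By the implicit function theorem, it suffices to invert $J$ with zero boundary values. We may assume $|\tilde A|\le1$, so that $\Delta|w|\ge|w|-|Jw|$ wherever $w\ne0$. An element of the kernel decays by Lemma \ref{decay}, so it vanishes by the maximum principle. To solve $Jw=\phi$, solve the Dirichlet problem on $\Sigma\cap\{y\ge t\}$. The maximum principle gives $|w|\le\sup|\phi|$, and Schauder estimates allow us to let $t\to0$.
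\end{proof}

We come to the key lemma. Since $g$ does not depend on $x$, the hyperbolic divergence of a horizontal field along an $m$-plane equals its Euclidean divergence along that plane. So for tame $Y$, the tangential divergence $\dv Y$ is a function on the bundle of $m$-planes which is bounded, together with its hyperbolic derivatives. Let $G_Y(u)$ be its value on the tangent planes of $\gr u$, multiplied by $F_0(u)$. Let $G_Y'$ be the linearization of $G_Y$ at $u=0$.

A \emph{test field} is a field $Y\in C_c^\infty(\BR^n,\BR^{n-1})$ which vanishes for $y\ge\delta/4$. It need not vanish on $\{y=0\}$.

\begin{lem}\label{uc}
Let $\delta$ be small, and let $w$ be a bounded section. Assume one of the following.
\begin{enumerate}
\item[(a)] $\M(0,w)=0$, $\|w\|_{C^3}$ is small, and $\int_\Sigma(G_Y(w)-G_Y(0))=0$ for all test fields $Y$.
\item[(b)] $Jw=0$, and $\int_\Sigma G_Y'w=0$ for all test fields $Y$.
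\end{enumerate}
Then $w=0$ for all sufficiently small $y$.
\end{lem}

\begin{proof}
The integrals converge by Lemma \ref{decay} and \eqref{area}. We may assume that $\mu(t)>0$ for all $t$.

\medskip
\noindent\textbf{Claim 1:} $\mu(t)/\mu(8t)\to0$ as $t\to0$.
\medskip

Suppose that $\mu(8t_j)\le C\mu(t_j)$ with $t_j\to0$. Choose $p_j$ with $y(p_j)\le t_j$ and $|w(p_j)|=\mu(t_j)$. By Lemma \ref{decay}, $y(p_j)\ge ct_j$. Rescale by $t_j^{-1}$ about a point of $\Gamma$ nearest to $p_j$. Along a subsequence, $\Sigma$ converges to a vertical plane $P$, with coordinates $(z,y)$. In the rescaled coordinates, $w_j=w/\mu(t_j)$ satisfies $|w_j|+|\nabla w_j|\le Cy^\gamma$ for $y\le8/e$. By Lemma \ref{decay} it subconverges locally in $C^2$ to a normal field $W$, which is not identically zero on $P\cap\{y\le1\}$. Choose a constant Euclidean unit vector $\nu$ normal to $P$ such that the Euclidean component $u=W\cdot\nu$ is not identically zero there. Then $|u|\le Cy^{\gamma+1}$ and $|Du|\le Cy^\gamma$.

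Let $\phi\in C_c^\infty(\BR^{m-1}\times(-\infty,2))$, and take $Y=(\phi\circ\pi)\nu$, cut off away from $P$. For large $j$ this is the rescaling of a test field. Divide the hypothesis by $\mu(t_j)$ and let $j\to\infty$. The region $y\le s$ contributes $O(s^{1/2})$ uniformly in $j$, by \eqref{area}. In case (a), the quadratic remainder contributes $O(\mu(t_j))$, which tends to $0$. Hence $\int_PG_Y'W=0$. On the graph of $\epsilon W$ we have $\dv Y=\epsilon\,D\phi\cdot Du+O(\epsilon^2)$. Therefore
\begin{equation}\label{neumann}
\int_{y>0}y^{-m}\,D\phi\cdot Du\;dz\,dy=0.
\end{equation}

Let $\kappa(z)$ be a Schwartz function with compactly supported Fourier transform, and let $U=\kappa*u$, the convolution being in $z$. By approximation, \eqref{neumann} holds for $\phi=\kappa(z_0-z)\zeta(y)$. As $\zeta(0)$ is arbitrary, we get
$$y^{-m}U_y(z,y)=-\int_0^ys^{-m}\Delta_zU(z,s)\,ds,\qquad0<y<2.$$
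Bernstein's inequality gives $\sup_z|\Delta_zU|\le C_\kappa\sup_z|U|$. Also $U\to0$ as $y\to0$. So the bounded function $\beta(y)=y^{-m}\sup_z|U(z,y)|$ satisfies $\beta(y)\le C\int_0^y\beta$. By Gronwall's inequality $U=0$. Since $\kappa$ is arbitrary, $u=0$ for $y<2$. This contradiction proves Claim 1.

\medskip
\noindent\textbf{Claim 2:} There is $\delta_1>0$ such that, for all large $\tau$ and all sections $\phi$ with compact support in $\{y<3\delta_1\}$,
\begin{equation}\label{carleman}
\int_\Sigma y^{-2\tau}\big(\tau^3|\phi|^2+\tau|\nabla\phi|^2\big)\le C\int_\Sigma y^{-2\tau}|\Delta\phi|^2.
\end{equation}

Put $v=e^{\tau b}\phi$ and
$$P_1v=\Delta v+\tau^2|\nabla b|^2v,\qquad P_2v=-2\tau\nabla_{\nabla b}v-\tau(m-2)v.$$
Then $e^{\tau b}\Delta\phi=P_1v+P_2v+O(\tau|v|)$. Integration by parts gives
\begin{align*}
\int\langle P_1v,P_2v\rangle={}&\tau\int\Big(2\nabla^2b(\nabla v,\nabla v)-(\Delta b-m+2)|\nabla v|^2\Big)\\
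&+\tau^3\int\Big(2\nabla^2b(\nabla b,\nabla b)+(\Delta b-m+2)|\nabla b|^2\Big)|v|^2\\
&+O\Big(\tau\int|v||\nabla v|\Big),
\end{align*}
where the last term comes from the curvature of the normal bundle. By \eqref{hess}, $\Delta b-m+2\to1$ and $\nabla^2b(\nabla b,\nabla b)\to0$. So for small $\delta_1$ and large $\tau$,
$$2\int\langle P_1v,P_2v\rangle\ge\int\big(\tau|\nabla v|^2+\tau^3|v|^2\big)-4\tau\int|\nabla_{\nabla b}v|^2.$$
Moreover $4\tau|\nabla_{\nabla b}v|^2\le2\tau^{-1}|P_2v|^2+C\tau|v|^2$. Adding $\int|P_2v|^2$ to both sides, we obtain
$$\int\big(\tau|\nabla v|^2+\tfrac12\tau^3|v|^2\big)\le\int|P_1v+P_2v|^2.$$
The error $O(\tau|v|)$ is absorbed by the left side, and Claim 2 follows.

\medskip
By Claim 1 and Lemma \ref{decay}, $w$ and its first two derivatives are $O(y^k)$ for every $k$. So we may apply \eqref{carleman} to $\chi_t(1-\chi_{\delta_1})w$ and let $t\to0$. In both cases $|\Delta w|\le C(|w|+|\nabla w|)$; in case (a) this holds because $\M$ is quasilinear and $\nabla^2w$ is bounded. For large $\tau$, the part of the right side over $\{y\le\delta_1\}$ is therefore absorbed by the left side. What remains is
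$$\int_{y\le\delta_1}y^{-2\tau}|w|^2\le C\delta_1^{-2\tau}.$$
Letting $\tau\to\infty$, we get $w=0$ for $y<\delta_1$.
\end{proof}

Finally, a solution is determined by its ends. The argument goes back to Morgan \cite{Mo}.

\begin{lem}\label{ends}
Two solutions $T_1,T_2$ which agree on $\{y<t\}$ for some $t>0$ are equal.
\end{lem}

\begin{proof}
Let $Z$ be the union of their singular sets, and let $M$ be a component of $\spt T_1\setminus Z$. The boundary of $T_1\res M$ is supported in $Z$, so it vanishes by Lemma \ref{gmt}(c) and (d). If $M$ were relatively compact, we could delete $T_1\res M$ and decrease the mass. So $M$ meets $\{y<t\}$.

The points of $M$ near which $T_1=T_2$ thus form a nonempty open subset of $M$. This subset is also closed, because near a limit point both currents are analytic graphs with constant multiplicity. So it is all of $M$. The same holds with $T_1$ and $T_2$ exchanged. Hence $T_1-T_2$ is supported in $Z$, and it vanishes.
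\end{proof}

\section{Generic Uniqueness in $\BH^n$}

We keep the notation of Section 3. Fix $\eta$ small, then $\delta$, then $\rho$. We choose them so that on the ball $\{\|h\|<\rho\}$ the lemmas above apply, $\|v_h\|_{C^{2,1/2}}\le\eta$, and the first two derivatives of $h\mapsto v_h$ are bounded.

Let $T$ be a solution for $f+h$; we regard $h$ as part of the data of $T$. Put $w_T=u_T-v_h$. By Lemma \ref{decay},
\begin{equation}\label{w}
|w_T|+|\nabla w_T|\le Cy^\gamma,
\end{equation}
with $C$ independent of $h$ and $T$. For $\|k\|<\rho$, define the \emph{relative area}
$$\A_T(k)=\mathbf M_{g_k}(S_T)+\int_\Sigma\big(F_k(v_k+w_T)-F_k(v_k)\big),$$
where $\mathbf M_{g_k}$ is mass in the metric $g_k$. By \eqref{w}, the integrand and its first two derivatives in $k$ are bounded by $Cy^\gamma$. So $\A_T$ is a $C^2$ function, and its first two derivatives are bounded independently of $h$ and $T$. Let $\ell_T\in V^*$ be the derivative of $\A_T$ at $k=h$.

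\begin{lem}\label{monotone}
There is $C$ such that, if $T$ and $T'$ are solutions for $f+h$ and $f+h'$, then $\|\ell_T\|\le C$ and
$$(\ell_{T'}-\ell_T)(h'-h)\le C\|h'-h\|^2.$$
\end{lem}

\begin{proof}
Since every $v_k$ vanishes on $\partial\Sigma$, the current
$$S_{T'}+\gr\big(v_h+\chi_tw_{T'}+(1-\chi_t)w_T\big)$$
is a cycle for small $t$. Outside a compact set it agrees with $(\Phi_h^{-1})_\#T$, which minimizes $g_h$-area. Compare the two and let $t\to0$. By \eqref{w} and dominated convergence, $\A_T(h)\le\A_{T'}(h)$. In the same way $\A_{T'}(h')\le\A_T(h')$. Hence
$$0\le\big(\A_T(h')-\A_T(h)\big)-\big(\A_{T'}(h')-\A_{T'}(h)\big).$$
By Taylor's formula, the right side is at most $(\ell_T-\ell_{T'})(h'-h)+C\|h'-h\|^2$.
\end{proof}

\begin{lem}\label{injective}
If $T_1$ and $T_2$ are solutions for $f+h$ with $\ell_{T_1}=\ell_{T_2}$, then $T_1=T_2$.
\end{lem}

\begin{proof}
Write $u_i=u_{T_i}$ and $S_i=(\Phi_h)_\#S_{T_i}$. Let $\theta$ be a function on the bundle of $m$-planes which is bounded and hyperbolically Lipschitz over the unit neighborhood of the two supports. Let $\Theta(u)$ be its value on the tangent planes of $\Phi_h(\gr u)$, multiplied by $F_h(u)$. Put
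$$I(\theta)=\int\theta\,d\|S_1\|-\int\theta\,d\|S_2\|+\int_\Sigma\big(\Theta(u_1)-\Theta(u_2)\big).$$
The last integrand is at most $C(\sup|\theta|+\operatorname{Lip}\theta)\,y^\gamma$ in absolute value. By dominated convergence,
\begin{equation}\label{I}
I(\theta)=\lim_{t\to0}\Big(\int\chi_t\theta\,d\|T_1\|-\int\chi_t\theta\,d\|T_2\|\Big).
\end{equation}

Let $Y\in C_c^\infty(\BR^n,\BR^{n-1})$, and put $X=Y\circ(f+h)\in V$. The velocity of $\Phi_{h+sX}$ at $s=0$ is the tame field $Y_1=\tilde X\circ\Phi_h^{-1}$. Let $\dot v$ be the derivative of $v_{h+sX}$ at $s=0$. Differentiating $\A_{T_1}-\A_{T_2}$ in the direction $X$ gives
$$0=I(\dv Y_1)+\int_\Sigma\big(F_h'(u_1)-F_h'(u_2)\big)\dot v.$$
The section $\dot v$ is bounded in $C^1$ and vanishes on $\partial\Sigma$. Since $\M(h,u_i)=0$, the last integral vanishes when $\dot v$ is replaced by $\chi_t\dot v$. By dominated convergence it vanishes itself. So $I(\dv Y_1)=0$.

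The tame field $Y_2=Y-Y_1$ vanishes on $(f+h)(N)$. By Lemma \ref{hull}, its Euclidean length is at most $Cy$ on the unit neighborhood of the supports. So the functions $\dv(\chi_tY_2)$ are bounded and Lipschitz there, uniformly in $t$. By stationarity $I(\dv(\chi_tY_2))=0$, and in the limit $I(\dv Y_2)=0$. Thus $I(\dv Y)=0$ for every $Y$.

Now apply Section 3 with $(f+h,T_1)$ in place of $(f,T_0)$. By Lemma \ref{graph}, near infinity $T_2$ is the graph of a small section $w$ over $T_1$. By \eqref{I} and dominated convergence,
$$\int\big(G_Y(w)-G_Y(0)\big)=-I(\dv Y)=0$$
for all test fields. Lemmas \ref{uc}(a) and \ref{ends} give $T_1=T_2$.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{walls}
The set $\B\cap\E^1$ is contained in countably many Lipschitz hypersurfaces.
\end{thm}

\begin{proof}
Since $V$ is separable, it suffices to consider the embeddings $f+h$ with $\|h\|<\rho$. Let $X_1,X_2,\dots$ be nonzero smooth maps which are dense in $V$. For each $i$ and all rationals $p<q$, let $\B(i,p,q)$ be the set of $h$ such that $f+h$ has solutions $T^-$ and $T^+$ with
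$$\ell_{T^-}(X_i)\le p<q\le\ell_{T^+}(X_i).$$
By Lemma \ref{injective}, these countably many sets contain every $h$ with $f+h\in\B$.

Fix one of them, write $X=X_i$, and choose $\lambda\in V^*$ with $\lambda(X)=1$. Let $\Pi h=h-\lambda(h)X$. Divide $\B(i,p,q)$ into countably many pieces of diameter at most $\epsilon$. Let $h,h'$ lie in one piece, labeled so that $t=\lambda(h'-h)\ge0$, and put $k=\Pi(h'-h)$. Apply Lemma \ref{monotone}, with $T$ the solution $T^-$ for $h$ and $T'$ the solution $T^+$ for $h'$. We get
$$(q-p)t\le(\ell_{T'}-\ell_T)(tX)\le2C\|k\|+C\epsilon\big(t\|X\|+\|k\|\big).$$
If $\epsilon$ is small, it follows that $|\lambda(h')-\lambda(h)|\le C'\|\Pi h'-\Pi h\|$. So on each piece $\lambda=\phi\circ\Pi$ for a Lipschitz function $\phi$, which we extend to a Lipschitz function on $\ker\lambda$. The piece lies in the zero set of $\lambda-\phi\circ\Pi$. This is a Lipschitz hypersurface with direction $X$, and so is its translate by $f$.
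\end{proof}

\begin{cor}\label{families}
Let $s\mapsto f_s$ be a Lipschitz map from $[0,1]^d$ to $\E^1$, $d\ge1$. There are arbitrarily $C^\infty$-small maps $X$ such that $\{s:f_s+X\in\B\}$ has $\sigma$-finite $(d-1)$-dimensional Hausdorff measure. For $d=1$ this set is countable.
\end{cor}

\begin{proof}
Let $X=\sum a_iX_i$, where the $a_i$ are independent and uniformly distributed in intervals $[-c_i,c_i]$. Take the $c_i>0$ so small that the series always converges in $C^\infty$ to a small sum. Let $\{\psi=0\}$ be one of the hypersurfaces above, with direction $X_i$, and fix all coefficients except $a_i$. Then $\{s:\psi(f_s+X)=0\}$ is the level set, at level $-a_i$, of a fixed Lipschitz function of $s$. By the coarea formula it has finite measure for almost every $a_i$. By Fubini's theorem, almost every $X$ has the required property.
\end{proof}

\begin{thm}\label{generic}
For every $0\le r\le\infty$, the embeddings which bound exactly one solution are generic in $\E^r$.
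\end{thm}

\begin{proof}
Let $r\ge1$. A Lipschitz hypersurface is closed in the $C^r$ topology. It has empty interior, since it meets each line in its smooth direction only once. So Theorem \ref{walls} and Lemma \ref{limit} give the result.

Let $r<1$. By the case $r=\infty$, the set $\E^\infty\setminus\B$ is dense in $\E^r$. Choose compact sets $K_j$ whose interiors exhaust $\BH^n$, and compactly supported smooth $m$-forms $\omega_i$ which separate currents. Let $f\in\E^\infty\setminus\B$, with solution $T_f$. By Lemma \ref{limit}, $f$ has an open neighborhood $U_j(f)$ in $\E^r$ such that the solutions $T$ for elements of $U_j(f)$ have uniformly bounded mass in $K_j$, and satisfy
$$|T(\omega_i)-T_f(\omega_i)|<1/j\qquad\text{for }i\le j.$$
The set $U_j=\bigcup_fU_j(f)$ is open and dense.

Let $f'\in\bigcap_jU_j$. Any two solutions for $f'$ agree on every $\omega_i$, so they are equal. To see that one exists, approximate $f'$ by smooth embeddings. Their solutions have bounded mass in each $K_j$, so Lemma \ref{limit} applies.
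\end{proof}

When all solutions are smooth, Lemma \ref{uc}(b) lets us add a transversality argument of the kind used in \cite{Wh} and \cite{AM}.

\begin{thm}\label{open}
If $m=n-1\le6$ and $1\le r\le\infty$, then uniqueness holds on an open dense subset of $\E^r$.
\end{thm}

\begin{proof}
By Theorem \ref{generic}, it suffices to find nonempty open sets of uniqueness arbitrarily close to a given $f\in\E^r\setminus\B$. Its solution is a smooth hypersurface $M$. Every component of $M$ is noncompact, so the multiplicity is one. We now define $F_h$, $G_Y$, $\M$ and $J$ over all of $M$.

By Lemmas \ref{limit}, \ref{gmt}(b) and \ref{graph}, for small $h$ the solutions for $f+h$ have the form $\Phi_h(\gr u)$. Here $u$ ranges over a set $\mathcal S(h)$ of sections over $M$, which tends to $0$ in $C^3$ as $h\to0$. Moreover, if $h_j\to h$ and $u_j\in\mathcal S(h_j)$, then a subsequence converges in $C^{2,1/2}(M)$ to an element of $\mathcal S(h)$. Indeed, it converges on compact sets, while on $\Sigma$ the local $C^{2,1/2}$ norms of $u_j-v_{h_j}$ are at most $Cy^\gamma$.

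\medskip
\noindent\textbf{Claim:} The derivative of $\M$ at $(0,0)$ is surjective.
\medskip

The operator $\Delta-m:C^{2,1/2}(M)\to C^{0,1/2}(M)$ is invertible, as in Lemma \ref{ref}. Since $\tilde A$ decays, it is a compact perturbation, and $J$ is Fredholm of index $0$. Elements of $\ker J$ are $O(y^\gamma)$ together with their derivatives. So they annihilate the range of $J$, and by counting dimensions the range is exactly the annihilator of $\ker J$.

Suppose that $W\in\ker J$ also annihilates the range of the derivative of $\M$ in $h$. The derivative of $F_h(u)$ at $h=0$ in the direction $X$ is $G_{\tilde X}(u)$. So $\int G'_{\tilde X}W=0$ for all $X\in V$. Given a test field $Y$, take $X=Y\circ f$ and $Y_t=\chi_t(Y-\tilde X)$. The graph of $\epsilon W$ has mean curvature $O(\epsilon^2)$, so the first variation formula gives $\int G'_{Y_t}W=0$. We let $t\to0$ as in Lemma \ref{injective}, and obtain $\int G_Y'W=0$. By Lemma \ref{uc}(b) and analyticity, $W=0$. This proves the claim.

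\medskip
Choose a finite dimensional space $V_0$ of smooth maps such that the derivative is still surjective on $V_0\times C^{2,1/2}$. Near the origin, the zero set of $\M$ in this space is a smooth manifold of dimension $\dim V_0$. By Sard's theorem, its projection to $V_0$ has arbitrarily small regular values $h$. For these $h$, the derivative of $\M(h,\cdot)$ is invertible at every $u\in\mathcal S(h)$.

By the compactness property above, this last condition is open in $h$. So by Theorem \ref{generic}, it holds for some $h_1$, arbitrarily small in $C^r$, for which $\mathcal S(h_1)$ is a single point $u_1$. For $h$ near $h_1$, all of $\mathcal S(h)$ is near $u_1$. By the implicit function theorem, $\mathcal S(h)$ is then a single point.
\end{proof}

\section{Nonuniqueness results}

We will divide the solutions for certain boundaries into two types, in such a way that the type is preserved under limits. A path of boundaries along which the type changes must then meet $\B$.

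Write $x=(x_1,x')$ and $\varrho=(|x'|^2+y^2)^{1/2}$. For a small constant $c>0$, depending only on $n$, put
\begin{gather*}
\U=\{f\in\E^1:\ |x'|<c^2\text{ on }f(N)\cap\{|x_1|\le1\}\},\\
O=\{(x,y)\in\BH^n:\ |x_1|<1/2,\ \varrho>c\}.
\end{gather*}
Thus a boundary in $\U$ can cross the slab $\{|x_1|\le1\}$ only through a thin tube. This condition is open for uniform convergence. Say that a solution has \emph{type} $1$ if its support meets $O$, and \emph{type} $0$ otherwise.

\begin{lem}\label{type}
For $i=0,1$, the set $\U_i$ of embeddings in $\U$ having a solution of type $i$ is closed in $\U$ under uniform convergence.
\end{lem}

\begin{proof}
Let $T$ be a solution for $f\in\U$, and let $(x,y)\in\spt T$ with $|x_1|\le3/4$ and $y\le2c$. Since $\dist(x,\Gamma)\le y$, we have $|x'|\le3c$. If $x'\ne0$, the point $z=(x_1,(c^2+\frac14)x'/|x'|)$ has distance at least $\frac14$ from $\Gamma$. So \eqref{ch} gives
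\begin{equation}\label{tube}
|x'|\le c^2+4y^2.
\end{equation}

Let $P$ be a vertical plane over an $(m-1)$-plane containing the $x_1$-axis, and let $o=(a,0,c)$ with $|a|\le1/2$. Apply Lemma \ref{link} up to height $2c$, with $B$ of radius $c$ about $(a,0)$ and $B^\perp$ of radius $c/2$. If $m\ge3$, some disk $\{z\}\times B^\perp$ misses $\Gamma$. If $m=2$, such a disk contains the whole intersection of $\Gamma$ with a hyperplane. In both cases $Q=0$. By \eqref{tube}, Lemma \ref{thin} applies when $c$ is small, and $T$ vanishes in the box $Z_{3/10}$ about $o$. Using \eqref{tube} again, we conclude that
\begin{equation}\label{gap}
\spt T\cap\{|x_1|\le1/2,\ \varrho=c\}=\emptyset.
\end{equation}

Also by \eqref{tube}, $y\ge c/2$ on $\spt T\cap O$, so this set is relatively compact. If it is nonempty, then it meets $\{x_1=0\}$. For otherwise, \eqref{gap} shows that $T\res(O\cap\{x_1>0\})$ is stationary in the half-space $\{x_1<1/2\}$. It then vanishes by Lemma \ref{hull}, and so does the part with $x_1<0$.

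Now let $f_j\to f$ uniformly in $\U$, with solutions $T_j$ of type $i$. By Lemma \ref{limit}, a subsequence converges to a solution $T$ for $f$, and the supports converge. If $i=0$, then $T$ has type $0$ because $O$ is open. If $i=1$, the sets $\spt T_j$ meet a fixed compact subset of $\{x_1=0,\ \varrho\ge c\}$. So does $\spt T$, and $T$ has type $1$ by \eqref{gap}.
\end{proof}

\begin{thm}\label{nonunique}
Let $0\le r<1$ and $f\in\E^\infty$. Every $C^r$ neighborhood of $f$ contains a smooth path $(f_s)_{0\le s\le1}$ in $\E^\infty$ such that every continuous path in $\E^1$ which is uniformly close enough to $(f_s)$ meets $\B$. In particular, $\B\cap\E^\infty$ is dense in $\E^r$.
\end{thm}

\begin{proof}
Fix a large number $t$ and put $R=t^2$. Let $\BR^m\subset\BR^{n-1}$ be spanned by the first $m$ coordinates, let $L=\BR^m\cap\{x_1=0\}$, and choose $z_0\in L$ with $|z_0|=2R$.

We deform the half-space $\Omega_0=\{x_1\le-3\}$ of $\BR^m$ by an isotopy $\Psi_s$ of $\BR^m$, supported in the ball $B_{10R}(0)$. First push a thin finger along the $x_1$-axis through the slab $\{|x_1|\le1\}$. Then inflate its tip inside $\{x_1>1\}$, and push the original boundary forward inside $\{x_1<-1\}$. We can do this so that the domains $\Omega_s=\Psi_s(\Omega_0)$ meet the slab only in $\{|x'|<c^2\}$, and so that in $\BR^m$
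$$\Omega_1\cap B_R(z_0)=\{|x_1|\ge2\}\cap B_R(z_0).$$

Take a point of $f(N)$ where $x_1$ is largest. Near it, $f(N)$ is a graph over its tangent plane. Cutting off the graph function, we get an embedding $f_0$ which is $C^1$-close to $f$, is flat near this point, and has the same maximum of $x_1$. After a similarity with a large dilation factor $\Lambda$, the image of $f_0$ lies in $\{x_1\le-3\}$ and coincides with $\partial\Omega_0$ in $B_{10R}(0)$. Let $f_s$ be $\Psi_s\circ f_0$ on this flat disk, and $f_0$ elsewhere. Then $f_s\in\U$. In the original scale, $f_s-f_0$ is $O(1/\Lambda)$ and has bounded gradient. So it is small in $C^r$ when $\Lambda$ is large.

By Lemma \ref{hull}, every solution for $f_0$ lies in $\{x_1\le-3\}$. So $f_0\notin\U_1$.

\medskip
\noindent\textbf{Claim:} $f_1\notin\U_0$.
\medskip

Let $T$ be a solution for $f_1$. In $B_R(z_0)$, the boundary consists of two oppositely oriented disks parallel to $L$, at $x_1=\pm2$. Let $(x,y)\in\spt T$ with $|x-z_0|\le3t$ and $y\le2t$, and put $d=\dist(x,L)$. Apply \eqref{ch} with $z$ at distance $R/4$ from $L$, on the normal ray through $x$. This gives
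$$(R/4-d)^2+4R\ge(R/4-2)^2,$$
so $d\le20$ when $t$ is large. Apply Lemma \ref{link} up to height $2t$, with $B$ of radius $t$ about $z_0$ and $B^\perp$ of radius $t/2$. The two disks cancel, so $Q=0$. If $20/t\le\epsilon_0$, Lemma \ref{thin} shows that $T$ vanishes in the box $Z_{3/10}$ about $o=(z_0,t)$.

Suppose $T$ has type $0$. Then the part of $T$ in $B\times B^\perp\times(0,2t)$ with $x_1>0$ has no boundary in that region, so its projection has constant multiplicity. Below height $1$, this part lies within distance $1$ of the disk at $x_1=2$. Lemma \ref{link}, applied about that disk with a normal ball of radius $3/2$, shows that the multiplicity is $\pm1$. Hence $\spt T$ contains a point within distance $20$ of $o$ which projects to $o$. This point lies in $Z_{3/10}$, a contradiction. The claim follows.

\medskip
By Lemma \ref{type}, a continuous path which is uniformly close to $(f_s)$ lies in $\U=\U_0\cup\U_1$, starts outside $\U_1$, and ends outside $\U_0$. Since $[0,1]$ is connected and both sets are closed, the path meets $\U_0\cap\U_1\subset\B$.
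\end{proof}

\begin{rmk}
Regard $(f_{s_1})$ as a family depending on $s\in[0,1]^d$. For every small perturbation of this family, the exceptional parameters project onto $[0,1]^{d-1}$. So the dimension $d-1$ in Corollary \ref{families} cannot be lowered, for any $m$, $n$ or isotopy class. Theorem \ref{nonunique} also shows that Theorem \ref{open} fails for every $r<1$.
\end{rmk}

\section{Concluding Remarks}

We have shown that nonuniqueness for the asymptotic Plateau problem occurs in codimension exactly one among $C^1$ boundaries, whatever the dimension and codimension of the solutions. For $r<1$, the exceptional set is dense in $\E^r$ and of first category.

We have not decided whether uniqueness holds on an open dense subset of $\E^r$, $r\ge1$, outside the range $m=n-1\le6$. The proof of Theorem \ref{open} needs an implicit function theorem over the whole solution. Near a singular solution, we cannot exclude that the hypersurfaces of Theorem \ref{walls} accumulate densely.

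Our spaces $\E^r$ with $r<1$ contain only limits of smooth embeddings, and we make no claim about other topological or H\"older embeddings. Nor do we treat minimizers of fixed topological type, such as the least area planes of \cite{Co1}, \cite{Co2}.

Finally, minimization is used in an essential way in Lemma \ref{monotone}. Minimal surfaces which need not minimize behave differently. A $C^0$-generic Jordan curve bounds more than one of them in $\BH^3$ \cite{Ha}, and some quasicircles bound uncountably many stable minimal disks \cite{HLS}.

\end{document}
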